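\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=20mm,bottom=20mm,left=25mm,right=25mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Span}{\operatorname{Span}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\muA}[4]{\mu_{#1}(#2\vert #3)_{#4}}
\newcommand{\muinf}[4]{\mathring\mu_{#1}(#2\vert #3)_{#4}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Rational maps and approximation exponents]{Rational linear maps and approximation exponents for subspaces of $\R^n$}
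\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In W. M. Schmidt's theory of approximation by rational subspaces, the exponent $\muA nAej$ measures how small the $j$-th angle between a subspace $A$ of $\R^n$ and a rational subspace $B$ of dimension $e$ can be in terms of the height of $B$. E. Joseph proved that this exponent can be computed inside any rational subspace containing $A$ and of large enough dimension. We give a short proof, using only linear algebra: a rational linear map which is injective on $A$ cannot decrease the exponent, and the theorem follows by applying this twice. We then deduce from the case of real numbers that $\muA n\bullet\ell\ell$ takes every value in $[2,+\infty]$, which contains Joseph's theorem on the spectrum.
\end{abstract}

\maketitle

\section{Introduction}

Approximating a real number by fractions amounts to approximating a line of $\R^2$ by rational lines. In 1967, W. M. Schmidt \cite{schmidt67} extended this question to subspaces of any dimension. The purpose of this paper is to give short proofs of the two main theorems of E. Joseph's article \cite{joseph22b} on this subject. We keep the notation of that article.

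A subspace of $\R^n$ is \emph{rational} if it is spanned by vectors of $\Q^n$, and $\mathfrak R_n(e)$ is the set of those of dimension $e$. A linear map between rational subspaces is \emph{rational} if it sends rational vectors to rational vectors. We write $\mathfrak I_n(d,e)_j$ for the set of $d$-dimensional subspaces $A$ of $\R^n$ which are \emph{$(e,j)$-irrational}, meaning that $\dim(A\cap B)<j$ for every $B\in\mathfrak R_n(e)$.

Vectors and their exterior products are measured with the Euclidean norm, and linear maps with the operator norm. The \emph{height} of $B\in\mathfrak R_n(e)$ is the covolume
\[H(B)=\norm{X_1\wedge\cdots\wedge X_e},\]
where $(X_1,\ldots,X_e)$ is a $\Z$-basis of $B\cap\Z^n$. Such a basis extends to a basis of $\Z^n$, so $X_1\wedge\cdots\wedge X_e$ is a vector of coprime integer Pl\"ucker coordinates of $B$. In particular $H(B)\ge1$, and only finitely many $B$ have height below a given bound. The exterior product of any other basis of $B$ made of integer vectors is a non-zero integer multiple of this vector, so its norm is at least $H(B)$.

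Let $A$ and $B$ be subspaces of dimensions $d$ and $e$, and let $t=\min(d,e)$. The singular value decomposition (see \cite{schmidt67}, Theorem 4) provides orthonormal bases $(X_1,\ldots,X_d)$ of $A$ and $(Y_1,\ldots,Y_e)$ of $B$, and uniquely determined \emph{canonical angles} $0\le\theta_1\le\cdots\le\theta_t\le\pi/2$, such that
\begin{equation}\label{eq:angles}
X_i\cdot Y_i=\cos\theta_i\quad(i\le t),\qquad X_i\cdot Y_h=0\quad(i\ne h).
\end{equation}
For $j\in\{1,\ldots,t\}$, put $\psi_j(A,B)=\sin\theta_j$. The \emph{exponent} $\muA nAej\in[0,+\infty]$ of $A\in\mathfrak I_n(d,e)_j$ is the supremum of the $\beta>0$ for which
\[\psi_j(A,B)\le H(B)^{-\beta}\]
has infinitely many solutions $B\in\mathfrak R_n(e)$. Its infimum over $\mathfrak I_n(d,e)_j$ is denoted by $\muinf ndej$. We use these definitions unchanged when $d+e>n$. \\

The main theorem is the following.

\begin{theorem}[Joseph]\label{th:inclusion}
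Let $2\le k\le n$, $d,e\in\{1,\ldots,k-1\}$ and $j\in\{1,\ldots,\min(d,e)\}$. Consider $F\in\mathfrak R_n(k)$, a rational isomorphism $\varphi\colon F\to\R^k$, and a subspace $A\subset F$ of dimension $d$; put $\tilde A=\varphi(A)$. Suppose that
\begin{equation}\label{eq:hyp}
\dim(A\cap B)<j\quad\text{for every $B\in\mathfrak R_n(e)$ with $B\subset F$.}
\end{equation}
Then $A\in\mathfrak I_n(d,e)_j$, $\tilde A\in\mathfrak I_k(d,e)_j$ and $\muA nAej=\muA k{\tilde A}ej$.
\end{theorem}

\begin{corollary}[Joseph]\label{cor:inf}
If $d+e\le k\le n$ and $1\le j\le\min(d,e)$, then $\muinf ndej\le\muinf kdej$.
\end{corollary}

Theorem \ref{th:inclusion} is Theorem 1.2 of \cite{joseph22b}, where it is also assumed that $d+e\le k$ (we follow the numbering of the arXiv text; see also \cite{joseph21}). G. Guillot records it without this assumption in \cite{guillot24a}, Propri\'et\'e 2.28.

The only earlier proof we know is Joseph's. From it we keep the idea of sending an approximation $B$ of $A$ into $F$ by a rational map. In that proof the dimension of $B$ has to be preserved, so $B$ is first put in general position by means of a specially constructed family of automorphisms (\cite{joseph22b}, Lemma 3.2). The angles are then controlled by a study of the orthogonal projection on a cone around $F$ (\cite{joseph22b}, Lemma 3.1).

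Both steps can be removed. We let the dimension of $B$ drop, and restore it with vectors of the canonical basis, which does not increase the height. We measure angles by distances from vectors of $A$, so that the map only needs to be injective on the fixed subspace $A$. The resulting inequality (Proposition \ref{prop:mono}) gives both halves of Theorem \ref{th:inclusion}, as well as the irrationality of $A$. \\

The second theorem concerns the values of the exponent when $d=e=j$.

\begin{theorem}\label{th:spectrum}
For $n\ge2$ and $\ell\in\{1,\ldots,n-1\}$,
\[[2,+\infty]\subset\big\{\muA nA\ell\ell,\ A\in\mathfrak I_n(\ell,\ell)_\ell\big\}.\]
\end{theorem}

This contains Theorem 1.3 of \cite{joseph22b}, which is the same inclusion for $\ell\le n/2$ and for the smaller interval
\[\left[1+\frac1{2\ell}+\sqrt{1+\frac1{4\ell^2}},+\infty\right].\]
Joseph obtains it by finding the best approximations of a subspace built from $\ell^2$ algebraically independent lacunary series. N. de Saxc\'e, whose approach relies on diagonal orbits in the space of lattices \cite{saxce26}, has since shown that the whole spectrum is $[n/(\ell(n-\ell)),+\infty]$; see \cite{guillot24a}, Section 1.3.1, for this statement. Theorem \ref{th:spectrum} is therefore known. The point here is that it follows in a few lines from Theorem \ref{th:inclusion} and continued fractions.

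Section \ref{sec:lemmas} describes the effect of a linear map on heights and on angles. Theorem \ref{th:inclusion} is proved in Section \ref{sec:inclusion}, and Theorem \ref{th:spectrum} in Section \ref{sec:spectrum}.

\section{Two lemmas on the height and the proximity}\label{sec:lemmas}

In this section, $f\colon\R^n\to\R^m$ is a linear map and $1\le e\le\min(m,n)$. Neither lemma requires $f$ to be injective on $B$.

\begin{lemma}\label{lem:height}
If $f$ is rational, there is a constant $c_1>0$ such that for every $B\in\mathfrak R_n(e)$, one can find $B'\in\mathfrak R_m(e)$ with
\[f(B)\subset B'\quad\text{and}\quad H(B')\le c_1H(B).\]
\end{lemma}

\begin{proof}
Multiplying $f$ by a positive integer, we may assume that $f(\Z^n)\subset\Z^m$. Let $\Gamma=B\cap\Z^n$. A $\Z$-basis $(X_1,\ldots,X_s)$ of $\Gamma\cap\ker f$, followed by preimages $X_{s+1},\ldots,X_e\in\Gamma$ of a $\Z$-basis of $f(\Gamma)\subset\Z^m$, is a $\Z$-basis of $\Gamma$. Let $(U_1,\ldots,U_e)$ be its Gram--Schmidt orthogonalisation, without normalisation. Since $X_1\wedge\cdots\wedge X_s$ is a non-zero integer vector (empty products being equal to $1$),
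\[H(B)=\norm{X_1\wedge\cdots\wedge X_s}\prod_{i>s}\norm{U_i}\ge\prod_{i>s}\norm{U_i}.\]

The integer vectors $f(X_{s+1}),\ldots,f(X_e)$ form a basis of $f(B)$. As $e\le m$, we can add $s$ vectors $E_1,\ldots,E_s$ chosen from the canonical basis of $\R^m$ to obtain a basis of some $B'\in\mathfrak R_m(e)$ containing $f(B)$. For $i>s$, the difference $f(U_i)-f(X_i)$ is a linear combination of $f(X_{s+1}),\ldots,f(X_{i-1})$. Hence, by Hadamard's inequality,
\begin{align*}
H(B')&\le\norm{E_1\wedge\cdots\wedge E_s\wedge f(X_{s+1})\wedge\cdots\wedge f(X_e)}\\
&=\norm{E_1\wedge\cdots\wedge E_s\wedge f(U_{s+1})\wedge\cdots\wedge f(U_e)}\le\norm f^{e-s}\prod_{i>s}\norm{U_i},
\end{align*}
and $c_1=\max(1,\norm f)^e$ is suitable.
\end{proof}

\begin{lemma}\label{lem:angle}
Let $A\subset\R^n$ be a subspace of dimension $d$ on which $f$ is injective, and let $1\le j\le\min(d,e)$. There is a constant $c_2>0$ such that for all $e$-dimensional subspaces $B\subset\R^n$ and $B'\subset\R^m$ with $f(B)\subset B'$,
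\[\psi_j(f(A),B')\le c_2\,\psi_j(A,B).\]
\end{lemma}

\begin{proof}
Take bases as in \eqref{eq:angles}, and set $\theta_i=\pi/2$ for $t<i\le d$. For $X=\sum x_iX_i$, one has $\dist(X,B)^2=\sum x_i^2\sin^2\theta_i$. So $\dist(X,B)/\norm X$ is at most $\sin\theta_j$ on $\Span(X_1,\ldots,X_j)$, and at least $\sin\theta_j$ on $\Span(X_j,\ldots,X_d)$. The latter space meets every $j$-dimensional subspace of $A$ non-trivially, whence
\begin{equation}\label{eq:minmax}
\psi_j(A,B)=\min_{\substack{V\subset A\\ \dim V=j}}\ \max_{X\in V\setminus\{0\}}\frac{\dist(X,B)}{\norm X}.
\end{equation}

Choose $\sigma>0$ such that $\norm{f(X)}\ge\sigma\norm X$ on $A$. Since $f(B)\subset B'$, every $X\in A\setminus\{0\}$ satisfies
\[\frac{\dist(f(X),B')}{\norm{f(X)}}\le\frac{\norm f}{\sigma}\cdot\frac{\dist(X,B)}{\norm X}.\]
If $V$ attains the minimum in \eqref{eq:minmax}, then $f(V)$ is a $j$-dimensional subspace of $f(A)$. Formula \eqref{eq:minmax} for the pair $(f(A),B')$ now gives the result, with $c_2=\norm f/\sigma$.
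\end{proof}

\begin{remark}
When $f$ is injective on $B$, Lemma \ref{lem:height} corresponds to Lemma 2.4 of \cite{joseph22b}. Splitting a covolume along a sublattice is a standard device, which Guillot also uses with kernels of orthogonal projections (see \cite{guillot24a,guillot24b}). Formula \eqref{eq:minmax} is the Courant--Fischer principle, and amounts to Lemma 12 of \cite{schmidt67}. For invertible $f$, Lemma \ref{lem:angle} goes back to Lemma 13 of \cite{schmidt67}.
\end{remark}

\section{Subspaces contained in a rational subspace}\label{sec:inclusion}

We first recall the upper bounds which motivate Theorem \ref{th:inclusion}. We then compare the exponents of $A$ and $f(A)$, and deduce the theorem.

\subsection{Consequences for upper bounds}

Corollary \ref{cor:inf} is obtained by applying Theorem \ref{th:inclusion} to $A=\tilde A\times\{0\}^{n-k}$ and $F=\R^k\times\{0\}^{n-k}$, and taking the infimum over $\tilde A\in\mathfrak I_k(d,e)_j$. Joseph combines it with two results of \cite{joseph22a}, namely $\muinf 4221=3$ and $\muinf{2d}d\ell1\le2d^2/(2d-\ell)$ for $d\ge2$ and $1\le\ell\le d$. This gives Propositions 3.1 and 3.2 of \cite{joseph22b}:
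\[\muinf 5221\le3,\qquad\muinf nd\ell1\le\frac{2d^2}{2d-\ell}\quad(n\ge2d).\]

\subsection{The exponent under a rational linear map}

\begin{proposition}\label{prop:mono}
Let $f\colon\R^n\to\R^m$ be a rational linear map which is injective on a subspace $A$ of dimension $d$. Let $e\le\min(m,n)$ and $1\le j\le\min(d,e)$. If $f(A)\in\mathfrak I_m(d,e)_j$, then $A\in\mathfrak I_n(d,e)_j$ and
\[\muA nAej\le\muA m{f(A)}ej.\]
\end{proposition}

\begin{proof}
By \eqref{eq:minmax}, $\psi_j$ vanishes exactly when the two subspaces intersect in dimension at least $j$. Let $c=\max(c_1,c_2)$. Lemmas \ref{lem:height} and \ref{lem:angle} attach to each $B\in\mathfrak R_n(e)$ some $B'\in\mathfrak R_m(e)$ such that
\begin{equation}\label{eq:transfer}
H(B')\le cH(B)\quad\text{and}\quad0<\psi_j(f(A),B')\le c\,\psi_j(A,B),
\end{equation}
the strict inequality coming from the hypothesis on $f(A)$. In particular $\psi_j(A,B)>0$, so $A\in\mathfrak I_n(d,e)_j$.

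Let $0<\alpha<\beta<\muA nAej$. There are $B_N\in\mathfrak R_n(e)$ with $H(B_N)\to+\infty$ and $\psi_j(A,B_N)\le H(B_N)^{-\beta}$. For large $N$, \eqref{eq:transfer} gives
\[0<\psi_j(f(A),B_N')\le cH(B_N)^{-\beta}\le\big(cH(B_N)\big)^{-\alpha}\le H(B_N')^{-\alpha}.\]
The numbers $\psi_j(f(A),B'_N)$ are positive and tend to $0$, so there are infinitely many distinct $B_N'$. Thus $\muA m{f(A)}ej\ge\alpha$, and we let $\alpha$ tend to $\muA nAej$.
\end{proof}

\subsection{Proof of Theorem \ref{th:inclusion}}

\begin{proof}
The map $\varphi$ induces a bijection between the rational subspaces of $F$ and those of $\R^k$, so \eqref{eq:hyp} says that $\tilde A\in\mathfrak I_k(d,e)_j$. Extend $\varphi$ by zero on a rational complement of $F$. Proposition \ref{prop:mono}, applied to this map $\R^n\to\R^k$ and to $A$, shows that $A\in\mathfrak I_n(d,e)_j$ and $\muA nAej\le\muA k{\tilde A}ej$. It can now be applied to $\varphi^{-1}\colon\R^k\to\R^n$ and to $\tilde A$, which gives the reverse inequality.
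\end{proof}

\begin{remark}
If $F=\R^k\times\{0\}^{n-k}$ and $\varphi$ forgets the last $n-k$ coordinates, then $c=1$ in both applications of \eqref{eq:transfer}. The proof then gives an exact identity: for every $T\ge1$,
\[\min_{\substack{B\in\mathfrak R_n(e)\\H(B)\le T}}\psi_j(A,B)=\min_{\substack{\tilde B\in\mathfrak R_k(e)\\H(\tilde B)\le T}}\psi_j(\tilde A,\tilde B).\]
\end{remark}

\section{Values taken by $\muA n\bullet\ell\ell$}\label{sec:spectrum}

We start from a line of $\R^2$ with the required exponent, place it in $\R^{\ell+1}$, and take its orthogonal complement there.

\begin{proof}[Proof of Theorem \ref{th:spectrum}]
Let $\beta\in[2,+\infty]$. We recall the classical construction of a real number with irrationality exponent $\beta$. The convergents of an irrational number $\xi=[0;a_1,a_2,\ldots]$ satisfy
\[\frac1{(a_{N+1}+2)q_N^2}<\left|\xi-\frac{p_N}{q_N}\right|<\frac1{a_{N+1}q_N^2},\]
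and every fraction with $|\xi-p/q|<1/(2q^2)$ is a convergent (see \cite{hardy79}, Chapter X). So the irrationality exponent of $\xi$ is $2+\limsup(\log a_{N+1}/\log q_N)$. It equals $\beta$ if we choose recursively $a_{N+1}=\lceil q_N^{\beta-2}\rceil$, or $a_{N+1}=q_N^N$ when $\beta=+\infty$.

Let $L_0=\R(1,\xi)\in\mathfrak I_2(1,1)_1$. For $D=\R(q,p)$, with $p$ and $q\ge0$ coprime integers,
\[H(D)=\sqrt{p^2+q^2}\quad\text{and}\quad\psi_1(L_0,D)=\frac{|q\xi-p|}{\sqrt{1+\xi^2}\,H(D)}.\]
When $D$ is close to $L_0$, that is when $p/q$ is close to $\xi$, these two quantities are within constant factors of $q$ and $|\xi-p/q|$ respectively. Hence $\muA 2{L_0}11=\beta$. By Theorem \ref{th:inclusion}, the line $L=L_0\times\{0\}^{\ell-1}$ belongs to $\mathfrak I_{\ell+1}(1,1)_1$ and $\muA{\ell+1}L11=\beta$.

In $\R^{\ell+1}$, the map $D\mapsto D^\perp$ is a bijection from $\mathfrak R_{\ell+1}(1)$ to $\mathfrak R_{\ell+1}(\ell)$, and one has the usual duality relations
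\[H(D^\perp)=H(D)\quad\text{and}\quad\psi_\ell(L^\perp,D^\perp)=\psi_1(L,D)>0.\]
The first holds because the Pl\"ucker coordinates of a hyperplane are, up to order and signs, the coordinates of a normal vector. For the second, both hyperplanes contain $(L+D)^\perp$, which accounts for $\ell-1$ zero angles. The last angle is the one between their intersections with the plane $L+D$, and these are the lines $L$ and $D$ rotated by $\pi/2$ in that plane.

It follows that $L^\perp\in\mathfrak I_{\ell+1}(\ell,\ell)_\ell$ and $\muA{\ell+1}{L^\perp}\ell\ell=\beta$. By Theorem \ref{th:inclusion} with $k=\ell+1$, the subspace $A=L^\perp\times\{0\}^{n-\ell-1}$ belongs to $\mathfrak I_n(\ell,\ell)_\ell$ and satisfies $\muA nA\ell\ell=\beta$.
\end{proof}

\begin{remark}
For $\ell\ge2$, this subspace $A$ contains non-zero rational vectors. That is allowed in Theorem 1.3 of \cite{joseph22b}, since $A\in\mathfrak I_n(\ell,\ell)_\ell$ only means that $A$ is not rational. The examples constructed there for finite $\beta$ are moreover $(\ell,1)$-irrational. This property is not part of the statement, and the proof above does not provide it.
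\end{remark}

\end{document}
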